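\documentclass[11pt,reqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{A short proof of the classification of \\ $\Gamma$-colored $d$-complete posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\Gamma$-colored $d$-complete posets were classified by M.C. Strayer: each connected component is a dominant minuscule heap of J.R. Stembridge or an order filter of a full heap of R.M. Green. We give a shorter proof. Counting colors in nested intervals of an infinite component yields a positive null vector for its generalized Cartan matrix. Shifting the color chains by this vector maps the component isomorphically onto one of its own filters, and the direct limit of this shift is the required full heap. Z.S. McGregor-Dorsey's theorem that full heaps over finite diagrams occur only in affine type, which the original proof assumes, is obtained along the way.
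\end{abstract}

\section{Introduction}

This paper concerns locally finite posets whose elements carry colors from a Dynkin diagram $\Gamma$. Five coloring axioms single out the $\Gamma$-colored $d$-complete posets, which M.C. Strayer introduced in \cite{Str,Unify} to characterize certain representations of Borel subalgebras of derived Kac--Moody algebras. He classified these posets in \cite[Thm.~26]{Class}. Our purpose is to prove that theorem more simply, for all Dynkin diagrams with finitely many nodes and for posets of any cardinality.

The finite posets in the classification originate with R.A. Proctor \cite{Wave,DDCT}. In the simply laced case he broke them into ``slant irreducible'' pieces and sorted the pieces into fifteen families. J.R. Stembridge \cite{Ste} recast these posets as dominant minuscule heaps and found the two multiply laced families.

The infinite posets come from the full heaps of R.M. Green \cite{Gre1,Gre}, in which each color occupies a copy of $\mathbb{Z}$. Green listed the full heaps over affine diagrams. Z.S. McGregor-Dorsey \cite[Thm.~4.7.1]{McD} then proved that no other connected diagram with finitely many nodes supports one.

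The central task in \cite{Class} is to realize a connected infinite $\Gamma$-colored $d$-complete poset $P$ as a filter of a full heap. Strayer does this with two arguments in which a vector of ``frontier censuses'' recurs and a sequence of transfers between ideals and filters is then replayed elsewhere in $P$. He next separates cases according to whether the color chains are bounded below, and in the bounded case he adjoins infinitely many elements one at a time. McGregor-Dorsey's theorem places the result in Green's list. We know of no later proof; the sequel \cite{Min} quotes these results.

We instead write down a single map. A count produces positive integers $\delta_a$ with $\sum_a \delta_a\theta_{ab}=0$ for every color $b$, where $[\theta_{ab}]$ is the generalized Cartan matrix. Let $\tau$ move each element of color $a$ up $\delta_a$ places among the elements of that color. A minimal counterexample argument of a few lines (Lemma \ref{LemPeriod}) implies that $\tau$ is an isomorphism from $P$ onto a filter of $P$. Formally inverting $\tau$ gives the full heap. We never need to know whether a color chain is bounded below. Table \ref{TabCompare} compares the two proofs.

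\begin{table}[t]
\centering
\begin{tabular}{|l||l|l|}
\hline
\textbf{Step} & \textbf{In \cite{Class}} & \textbf{Here} \\
\hline\hline
Color chains have no maximum & Recurrence and replay & Lemmas \ref{LemTop} and \ref{LemDifference} \\
\hline
Bound on the lower frontier & Recurrence and replay & Not needed \\
\hline
Construction of the full heap & Two cases, infinite extension & Direct limit of $\tau$ \\
\hline
$\Gamma$ has affine type & Quoted from \cite{McD} & Proposition \ref{PropNull} \\
\hline
\end{tabular}
\caption{Two treatments of the connected infinite case}
\label{TabCompare}
\end{table}

Several ingredients have antecedents. The comparisons of axioms in Section \ref{SecFinite} and the reduction to connected posets are condensed from \cite{Class}. Lemma \ref{LemTop} extends the argument used there to exclude cycles from $\Gamma$, and the use of a recurring vector of color counts also comes from that paper. Using root systems, Green proved that a full heap of simply laced affine type is periodic with the null root as its period \cite[Lem.~7.4]{Gre1}. Our $\tau$ is the same kind of map, obtained before any full heap is available. Null vectors also govern periodic play in the chip-firing games of A. Bj\"orner and L. Lov\'asz \cite{BL} and in K. Eriksson's analysis of looping numbers games. For the latter and its relation to minuscule Weyl group elements, see Q.R. Gashi and T. Schedler \cite{GS}.

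No result of \cite{Class} or \cite{McD} is assumed. We cite the standard description of affine type by a positive null vector. We also cite the lists of Proctor, Stembridge, and Green, as \cite{Class} does, because the statement of the classification refers to them. These citations enter only in Section \ref{SecClassify}, after the structural Theorems \ref{ThmFinite} and \ref{ThmInfinite} have been proved from the axioms.

Section \ref{SecDefs} contains the definitions, and Section \ref{SecFinite} settles the finite case. We find the null vector in Section \ref{SecNull} and construct the full heap in Section \ref{SecInfinite}. The classification is Theorem \ref{ThmMain} in Section \ref{SecClassify}, and Section \ref{SecReps} records its consequence for representations.

\section{Definitions for colored posets}\label{SecDefs}

Fix a nonempty finite set $\Gamma$ of \emph{colors} and a generalized Cartan matrix $[\theta_{ab}]_{a,b\in\Gamma}$. Thus the entries are integers, the diagonal entries equal $2$, the others are nonpositive, and $\theta_{ab}=0$ exactly when $\theta_{ba}=0$. When $\theta_{ab}=-k<0$, we write $a\sim b$ and call $a$ \emph{adjacent}, or more precisely \emph{$k$-adjacent}, to $b$. With these data $\Gamma$ is a \emph{Dynkin diagram}. Paths, cycles, and components of $\Gamma$ refer to the simple graph defined by $\sim$.

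A \emph{$\Gamma$-colored poset} is a poset $P$ with finite intervals, together with a surjection $\kappa:P\to\Gamma$. Put $P_a:=\kappa^{-1}(a)$. We write $x\to y$ when $y$ covers $x$, and then call $x$ and $y$ \emph{neighbors}. A \emph{filter} is an upward closed subset. Besides open and closed intervals we use $[x,y):=[x,y]-\{y\}$. Two elements $x<y$ of $P_a$ are \emph{consecutive in $P_a$} if $(x,y)$ misses $P_a$. For $x\in P$, a color $b$, and a finite set $S\subseteq P$, put
\[
U(x):=\{y\in P \mid y>x,\ \kappa(y)\sim\kappa(x)\}
\qquad\text{and}\qquad
w_b(S):=\sum_{z\in S}\theta_{\kappa(z),b}.
\]
For intervals we shorten the notation to $w_b(x,y)$, $w_b[x,y)$, and $w_b[x,y]$.

\begin{remark}\label{RemCompare}
Suppose two finite sets $S$ and $T$ have the same elements of color $b$, and $T$ contains every element of $S$ whose color is adjacent to $b$. Then $w_b(S)\ge w_b(T)$, since colors adjacent to $b$ contribute negative terms and the remaining colors other than $b$ contribute zero.
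\end{remark}

We keep the names given to the coloring properties in \cite{Class}.
\begin{itemize}[nosep]
\item[] (EC) Each $P_a$ is a chain, called a \emph{color chain}.
\item[] (NA) If $x\to y$, then $\kappa(x)\sim\kappa(y)$.
\item[] (AC) If $\kappa(x)\sim\kappa(y)$, then $x<y$ or $y<x$.
\item[] (ICE2) If $x<y$ are consecutive in $P_a$, then $w_a(x,y)=-2$.
\item[] (UCB1) If $x$ is maximal in $P_a$, then $U(x)$ is finite and $w_a(U(x))\ge -1$.
\end{itemize}

\begin{definition}
We call a $\Gamma$-colored poset \emph{admissible} when EC, NA, AC, and ICE2 hold. An admissible poset with UCB1 is \emph{$\Gamma$-colored $d$-complete}.
\end{definition}

The next two definitions are those of Stembridge and Green, in the conventions of \cite{Class}.

\begin{definition}
A finite $\Gamma$-colored poset is a \emph{dominant minuscule heap} when the following hold.
\begin{itemize}[nosep]
\item[] (S1) Neighbors have equal or adjacent colors, and any two elements with equal or adjacent colors are comparable.
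\item[] (S2) If $x<y$ are consecutive in $P_a$, then either exactly two elements of $(x,y)$ have colors adjacent to $a$ and both colors are $1$-adjacent to $a$, or $(x,y)$ is a single element whose color is $2$-adjacent to $a$.
\item[] (S3) A maximal element of $P_a$ has at most one cover. Such a cover is maximal in its own color, and that color is $1$-adjacent to $a$.
\item[] (S4) There is no cycle in $\Gamma$.
\end{itemize}
\end{definition}

\begin{definition}
A $\Gamma$-colored poset is a \emph{full heap} when the following hold.
\begin{itemize}[nosep]
\item[] (G1) The sets $P_a$, and the sets $P_a\cup P_b$ with $a\sim b$, are chains.
\item[] (G2) The relations within these chains generate the order of $P$.
\item[] (G3) Each $P_a$ has the order type of $\mathbb{Z}$.
\item[] (G4) Each element $x$ has a neighbor of every color adjacent to $\kappa(x)$.
\item[] (G5) If $x<y$ are consecutive in $P_a$, then $w_a[x,y]=2$.
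\end{itemize}
\end{definition}

\section{Comparison of axioms and finite $\Gamma$-colored $d$-complete posets}\label{SecFinite}

We first translate between the three systems of axioms. Then we prove two facts about the sums $w_b$ and identify the finite posets in Theorem \ref{ThmFinite}.

\begin{lemma}\label{LemAxioms}
Let $P$ be a $\Gamma$-colored poset.
\begin{enumerate}[(a),nosep]
\item It is admissible if and only if it satisfies S1 and S2.
\item It is a full heap if and only if it is admissible and satisfies G3.
\item If it is admissible, then its connected components are the preimages under $\kappa$ of the components of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since intervals are finite, a set of order relations generates the order exactly when it includes all covering relations. So G1 and G2 together are equivalent to S1. The properties G5 and ICE2 are equivalent because the endpoints contribute $4$, and S2 implies ICE2. As ICE2 forbids neighbors of equal color, admissibility is equivalent to S1 together with ICE2.

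For (a), it remains to derive S2 from admissibility. The nonzero terms in ICE2 are two $-1$'s or one $-2$. In the second case let $z$ contribute that term. By NA, every saturated chain from $x$ to $y$ has $z$ as both its second and its penultimate element, so $(x,y)=\{z\}$.

For (b), it remains to derive G4 from admissibility and G3. Let $b\sim\kappa(x)$. By AC, G3, and local finiteness, we have $u<x<v$ for some $u,v$ consecutive in $P_b$. Take a saturated chain from $u$ to $v$ through $x$. If $x$ were a neighbor of neither end, then $x$, the second element, and the penultimate element would be three members of $(u,v)$ with colors adjacent to $b$. This contradicts ICE2.

For (c), comparable elements have colors in the same component of $\Gamma$ by NA. Conversely, by surjectivity, EC, and AC, a path from $\kappa(x)$ to $\kappa(y)$ lifts to a sequence from $x$ to $y$ in which successive elements are comparable.
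\end{proof}

\begin{lemma}\label{LemZero}
If $P$ is admissible and $x\le y$ in $P_b$, then $w_b[x,y)=0$.
\end{lemma}

\begin{proof}
List $[x,y]\cap P_b$ as $x_0<\dots<x_m$. By AC, each element of $[x,y)$ with color equal or adjacent to $b$ lies in exactly one interval $[x_{i-1},x_i)$. By ICE2, each of these intervals contributes $2-2=0$.
\end{proof}

The next lemma is used in both the finite and the infinite case.

\begin{lemma}\label{LemTop}
Let $P$ be a $\Gamma$-colored $d$-complete poset in which every color chain has a maximum. Then each nonempty finite set $S\subseteq P$ satisfies $w_b(S)>0$ for some color $b$.
\end{lemma}

\begin{proof}
The sums $w_b(S)$ depend only on the numbers $|S\cap P_a|$. So we may assume that $S$ consists of the top $|S\cap P_a|$ elements of each chain $P_a$. Let $x$ be minimal in $S$, let $b:=\kappa(x)$, and let $t$ be the maximum of $P_b$. Put $T:=[x,t)\cup\{t\}\cup U(t)$. Then $S$ and $T$ have the same elements of color $b$. An element of $S$ with color adjacent to $b$ is comparable to $x$ and $t$ and is not below $x$, so it lies in $T$. Remark \ref{RemCompare}, Lemma \ref{LemZero}, and UCB1 give $w_b(S)\ge w_b(T)\ge 0+2-1$.
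\end{proof}

\begin{theorem}\label{ThmFinite}
The finite $\Gamma$-colored $d$-complete posets coincide with the dominant minuscule heaps colored by $\Gamma$.
\end{theorem}

\begin{proof}
By Lemma \ref{LemAxioms}(a), we must show that a finite admissible poset $P$ satisfies UCB1 exactly when it satisfies S3 and S4. Let $x$ be the maximum of a color chain $P_a$.

Assume UCB1. A cover $y$ of $x$ lies in $U(x)$ by NA. Hence $U(x)=\{y\}$ and $\theta_{\kappa(y),a}=-1$. Any larger element of color $\kappa(y)$ would also lie in $U(x)$, so there is none. This proves S3. If $\Gamma$ had a cycle, then a set $S$ consisting of one element of each color on the cycle would have $w_b(S)\le 0$ for all $b$. Lemma \ref{LemTop} excludes this, proving S4.

Assume S3 and S4. By S3, the elements weakly above $x$ form a chain $x=x_0\to\dots\to x_m$ in which each element is maximal in its color. Their colors are therefore distinct and trace a path in $\Gamma$. By S4, no $x_i$ with $i\ge 2$ lies in $U(x)$. So $U(x)$ is empty or equals $\{x_1\}$, and S3 gives $w_a(U(x))\ge -1$.
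\end{proof}

\section{Nested intervals and null vectors}\label{SecNull}

A \emph{positive null vector} for $\Gamma$ is a family of positive integers $(\delta_a)_{a\in\Gamma}$ with $\sum_a\delta_a\theta_{ab}=0$ for all $b$. Equivalently,
\begin{equation}\label{EqNull}
2\delta_b=\sum_{a\sim b}|\theta_{ab}|\,\delta_a \qquad\text{for all } b\in\Gamma.
\end{equation}
In this section we obtain one by counting the colors in the difference of two intervals. The subsequence argument in the following lemma is the usual proof of Dickson's lemma.

\begin{lemma}\label{LemDifference}
Let $C_1\subsetneq C_2\subsetneq\cdots$ be closed intervals in an admissible poset $P$.
\begin{enumerate}[(a),nosep]
\item There is a nonempty finite set $D\subseteq P$ with $w_b(D)\le 0$ for all $b$.
\item If the numbers $w_b(C_k)$ are bounded below, then we can arrange that $w_b(D)=0$ for all $b$.
\end{enumerate}
\end{lemma}

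\begin{proof}
If $C_k$ misses $P_b$, then $w_b(C_k)\le 0$. Otherwise let $u$ and $v$ be the least and greatest elements of $C_k\cap P_b$. Then $[u,v]\subseteq C_k$, so $w_b(C_k)\le w_b[u,v]=2$ by Remark \ref{RemCompare} and Lemma \ref{LemZero}.

An integer sequence that is bounded above has a weakly decreasing subsequence: take a largest term, then a largest later term, and so on. Doing this once for each color, we may assume that $w_b(C_k)$ weakly decreases in $k$ for every $b$. Then $D:=C_{k+1}-C_k$ satisfies (a) for any $k$. In case (b) these sequences are eventually constant, and we take $k$ large.
\end{proof}

\begin{proposition}\label{PropNull}
The following hold for every connected infinite $\Gamma$-colored $d$-complete poset $P$.
\begin{enumerate}[(a),nosep]
\item No color chain has a maximum, and each element lies below elements of every color.
\item There is a positive null vector for $\Gamma$.
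\end{enumerate}
\end{proposition}

\begin{proof}
The diagram $\Gamma$ is connected by Lemma \ref{LemAxioms}(c). Some color chain is infinite, so it contains an infinite strictly monotone sequence. The closed intervals between the first term and the later terms are strictly nested. By Lemmas \ref{LemDifference}(a) and \ref{LemTop}, some color chain has no maximum.

Suppose $P_a$ has no maximum and $\kappa(y)\sim a$. Only finitely many terms of an infinite increasing sequence in $P_a$ can lie below $y$, so $U(y)\cap P_a$ is infinite by AC. By UCB1, the element $y$ is not maximal in its color. Thus having no maximum passes from a color to the adjacent colors, and hence to all colors. We have also seen that each $y$ lies below elements of every color adjacent to its own. Following paths in $\Gamma$ completes the proof of (a).

For (b), choose $x_0<x_1<\cdots$ in $P$ and put $C_k:=[x_0,x_k]$. Fix a color $b$. Let $u$ be the least element of $P_b$ with $u\ge x_0$. Given $k$, let $v$ be the least element of $P_b$ with $v\ge u$ and $v\notin C_k$. Both exist by (a) and local finiteness. No element of $C_k$ is weakly above $v$. Hence $C_k$ and $T:=[x_0,u)\cup[u,v)$ have the same elements of color $b$, and by AC each element of $C_k$ with color adjacent to $b$ lies in $T$. Remark \ref{RemCompare} and Lemma \ref{LemZero} give
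\[
w_b(C_k)\ge w_b(T)=w_b[x_0,u),
\]
and the right side does not depend on $k$.

Take $D$ from Lemma \ref{LemDifference}(b) and put $\delta_a:=|D\cap P_a|$. These integers satisfy \eqref{EqNull}. If one of them vanished, then by \eqref{EqNull} so would those at the adjacent colors, and hence all of them. Since $D$ is nonempty, they are all positive.
\end{proof}

\section{The shift on a connected infinite $\Gamma$-colored $d$-complete poset}\label{SecInfinite}

Until Theorem \ref{ThmInfinite}, we fix a connected infinite $\Gamma$-colored $d$-complete poset $P$ and a positive null vector $\delta$. For $x\in P_b$, let $\tau x$ be the element $\delta_b$ places above $x$ in the chain $P_b$. It exists by Proposition \ref{PropNull}(a). The \emph{shift} $\tau:P\to P$ is injective and preserves colors.

For example, let $\Gamma$ be the path on $a,b,c$ with $\theta_{ab}=\theta_{cb}=-2$ and $\theta_{ba}=\theta_{bc}=-1$. Let $P$ be the chain colored $a,b,c,b,a,b,c,b,\dots$ from the bottom. We may take $(\delta_a,\delta_b,\delta_c)=(1,2,1)$, and then $\tau$ raises every element four places in $P$.

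The following lemma is the key step of the proof.

\begin{lemma}\label{LemPeriod}
For every $x\in P$ and every $a\sim\kappa(x)$, the interval $(x,\tau x)$ contains exactly $\delta_a$ elements of color $a$.
\end{lemma}

\begin{proof}
Suppose not, and choose a counterexample $x$ for which $(x,\tau x)$ has the fewest elements. Put $b:=\kappa(x)$ and $m_a:=|(x,\tau x)\cap P_a|$. Lemma \ref{LemZero} for $[x,\tau x)$ and Equation \eqref{EqNull} give
\[
\sum_{a\sim b}|\theta_{ab}|\,m_a=2\delta_b=\sum_{a\sim b}|\theta_{ab}|\,\delta_a.
\]
Since the two sums do not agree term by term, we have $m_a>\delta_a$ for some $a\sim b$. The least element $y$ of color $a$ in $(x,\tau x)$ then satisfies
\[
x<y<\tau y<\tau x.
\]
So $(y,\tau y)$ is a proper subset of $(x,\tau x)$, which has only $\delta_b-1$ elements of color $b$. As $b\sim\kappa(y)$, the element $y$ is a smaller counterexample.
\end{proof}

\begin{proposition}\label{PropShift}
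The shift is an isomorphism of colored posets from $P$ onto a filter of $P$.
\end{proposition}

\begin{proof}
Fix $x\in P$ and $a\sim\kappa(x)$. List the elements of $P_a$ above $x$ as $y_1<y_2<\cdots$, so that $\tau y_i=y_{i+\delta_a}$. By Lemma \ref{LemPeriod} and AC, the elements of $P_a$ above $\tau x$ are the $y_i$ with $i>\delta_a$. Letting $a$ vary, we get
\[
U(\tau x)=\tau(U(x)) \qquad\text{for all } x\in P.
\]
By NA and local finiteness, we have $y\ge x$ exactly when $y$ can be reached from $x$ in finitely many steps, each leading from an element $z$ to a member of $U(z)$. Therefore
\[
\{z\in P \mid z\ge\tau x\}=\{\tau y \mid y\ge x\}.
\]
This shows that $\tau(P)$ is a filter. Since $\tau$ is injective, it also shows that $\tau x\le\tau y$ exactly when $x\le y$.
\end{proof}

Inverting the shift now produces the full heap.

\begin{theorem}\label{ThmInfinite}
Among connected infinite $\Gamma$-colored posets, the $\Gamma$-colored $d$-complete ones are exactly the filters of connected full heaps colored by $\Gamma$.
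\end{theorem}

\begin{proof}
Let $P$ be connected, infinite, and $\Gamma$-colored $d$-complete, with shift $\tau$. Take copies $P^0=P,P^1,P^2,\dots$ of $P$, and write $x^k$ for the copy of $x$ in $P^k$. Identify $x^k$ with $(\tau x)^{k+1}$. By Proposition \ref{PropShift}, this makes each $P^k$ a filter of $P^{k+1}$, with the same order and colors. So $H:=\bigcup_k P^k$ is a colored poset having each $P^k$, and in particular $P$, as a filter.

Any two elements of $H$ lie in a common $P^k$, along with everything between them. Hence $H$ is locally finite, admissible, and connected. Since
\[
x^{k+1}<(\tau x)^{k+1}=x^k<(\tau x)^k,
\]
the color chains of $H$ have no endpoints. A nonempty locally finite chain without endpoints has the order type of $\mathbb{Z}$. Thus $H$ is a full heap by Lemma \ref{LemAxioms}(b).

Conversely, a full heap is admissible by Lemma \ref{LemAxioms}(b), and its filters inherit EC, NA, AC, and ICE2. By G3, no element of such a filter is maximal in its color, so UCB1 imposes no condition.
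\end{proof}

\section{The classification of $\Gamma$-colored $d$-complete posets}\label{SecClassify}

It remains to match Theorems \ref{ThmFinite} and \ref{ThmInfinite} with the known lists, which we now recall.

Take two connected dominant minuscule heaps with disjoint diagrams. Let $x$ be the maximum of one, and let $y$ be an element of the other whose color occurs only once. Join the posets by the covering relation $x\to y$, and join the diagrams by an edge making $\kappa(y)$ $1$-adjacent to $\kappa(x)$. A connected dominant minuscule heap that does not arise in this way is \emph{slant irreducible}. A \emph{slant sum} of one or more heaps is a connected poset assembled from them by repeating this operation.

We use three published results.
\begin{enumerate}[(A)]
\item (Proctor \cite[Thm.~7]{DDCT}, Stembridge \cite[\S4]{Ste}.) The connected dominant minuscule heaps are the slant sums of the slant irreducible ones. The latter make up Proctor's fifteen simply laced families, colored as in \cite[Prop.~8.6]{Wave}, and the two multiply laced families of \cite[Thm.~4.2]{Ste}.
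\item (Green \cite[Thm.~6.6.2]{Gre}.) The full heaps over connected Dynkin diagrams of affine type are, up to isomorphism, those listed in the cited theorem.
\item (\cite[Thm.~4.3 and Cor.~4.3]{Kac}.) A connected Dynkin diagram with a positive null vector has affine type.
\end{enumerate}

\begin{theorem}[{Strayer \cite[Thm.~26]{Class}}]\label{ThmMain}
For a $\Gamma$-colored poset $P$, the following are equivalent.
\begin{enumerate}[(i),nosep]
\item The poset $P$ is $\Gamma$-colored $d$-complete.
\item The poset $P$ is a disjoint union of connected posets $Q_1,\dots,Q_r$, the diagram $\Gamma$ is the disjoint union of the diagrams $\kappa(Q_1),\dots,\kappa(Q_r)$, and each $Q_i$ is a finite slant sum of slant irreducible heaps from the families in (A) or an infinite filter of a connected full heap from the list in (B).
\end{enumerate}
\end{theorem}

\begin{proof}
Under either condition, $P$ and $\Gamma$ split compatibly into the components $Q_i$ and the diagrams $\Gamma_i:=\kappa(Q_i)$. For (i) this is Lemma \ref{LemAxioms}(c). Each of the five axioms relates only elements that are comparable or have equal or adjacent colors. So $P$ is $\Gamma$-colored $d$-complete exactly when every $Q_i$ is $\Gamma_i$-colored $d$-complete, and we may assume that $P$ is connected.

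For finite $P$, the equivalence follows from Theorem \ref{ThmFinite} and (A). Let $P$ be infinite. If (i) holds, then $P$ is a filter of a connected full heap colored by $\Gamma$, by Theorem \ref{ThmInfinite}. The diagram $\Gamma$ has affine type by Proposition \ref{PropNull}(b) and (C), so this heap is in the list in (B). If (ii) holds, then Theorem \ref{ThmInfinite} gives (i).
\end{proof}

\begin{remark}
A full heap is itself $\Gamma$-colored $d$-complete, and its components are infinite. So Proposition \ref{PropNull}(b) and (C) show that every component of its diagram has affine type. This is the theorem of McGregor-Dorsey on which the proof in \cite{Class} relies.
\end{remark}

\section{Upper $P$-minuscule representations}\label{SecReps}

We close with the algebraic consequence that motivated the classification. Let $\mathfrak{g}$ be the Kac--Moody algebra of $\Gamma$, with standard Borel subalgebra $\mathfrak{b}$. The algebra $\mathfrak{b}\cap[\mathfrak{g},\mathfrak{g}]$ is generated by the simple root vectors $x_a$ and the simple coroots $h_a$. Let $V$ be the complex vector space with the filters of $P$ as a basis. A representation of this algebra on $V$ is \emph{upper $P$-minuscule} if the following hold for every color $a$ and filter $F$.
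\begin{itemize}[nosep]
\item The generator $x_a$ acts with square zero and sends $F$ to the sum, required to be finite, of the filters obtained from $F$ by deleting a minimal element of color $a$.
\item The generator $h_a$ multiplies $F$ by an integer that is at least $-1$, with equality exactly when $F$ has a minimal element of color $a$.
\end{itemize}
Strayer proved that such a representation exists exactly when $P$ is $\Gamma$-colored $d$-complete; see \cite[Thm.~38(a)]{Unify} for simply laced $\Gamma$ and \cite[Thm.~6.1.1(a)]{Str} in general. As in \cite{Class}, combining this with Theorem \ref{ThmMain} gives the following.

\begin{corollary}
A $\Gamma$-colored poset $P$ admits an upper $P$-minuscule representation exactly when it has the form described in Theorem \ref{ThmMain}(ii).
\end{corollary}

\end{document}
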